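# The tropical monodromy-weight spectral sequence from two Koszul complexes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mikami constructed a spectral sequence that computes the tropical cohomology of a possibly singular tropical variety from the strata of a semistable reduction. We give a short new proof of this theorem, including the description of $d_1$ with its signs. The variety is homeomorphic to its reduction, and on this one space we write down a double complex whose horizontal differential consists of pullback and Gysin maps. Its columns give the $E_1$-page and its rows give the abutment, in both cases by exactness of a Koszul complex.

## 1. Introduction

### The theorem

Let $N$ be a lattice and $\Sigma$ a unimodular fan in $N_{\mathbb R}$. Let $\Pi$ be a finite polyhedral complex in $N_{\mathbb R}$ that is *unimodular*. This means that each cell has the form
$$\operatorname{conv}(v_0,\dots,v_k)+\operatorname{cone}(u_1,\dots,u_l),$$
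where $v_i\in N$, the cone belongs to $\Sigma$, and $v_1-v_0,\dots,v_k-v_0,u_1,\dots,u_l$ is part of a basis of $N$. Let $X$ be the closure of $|\Pi|$ in the tropical toric variety $\operatorname{Trop}(T_\Sigma)$. Every tropical variety allowed in [M, Theorem 1.1] has this form. We do not need weights, balancing or pure dimension.

Let $I$ be the set of vertices of $\Pi$. Let $X_\infty=\bigcup_{i\in I}X_i$ be the semistable reduction given by $\Pi$, recalled in §2, and put $X_J=\bigcap_{i\in J}X_i$. We write $H^{n,s}$ for tropical cohomology with rational coefficients. Order $I$, and for $j\in J\subset I$ put $\varepsilon(j,J)=(-1)^{\#\{i\in J\,:\,i<j\}}$.

**Theorem.** *For every $r\ge0$ there is a spectral sequence*
$$E_1^{p,q}=\bigoplus_{\substack{a,b\ge0\\ b-a=p}}\ \bigoplus_{\substack{J\subset I\\ |J|=a+b+1}}H^{r-a,\,q-r-a}(X_J)\ \Longrightarrow\ H^{r,\,p+q-r}(X).$$
*On the summand $(a,b,J)$, the differential $d_1$ is the sum of the following maps:*

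- *for $j\notin J$, the pullback to the summand $(a,b+1,J\cup j)$, multiplied by $\varepsilon(j,J\cup j)$;*
- *for $j\in J$ and $a\ge1$, the Gysin map to the summand $(a-1,b,J\setminus j)$, multiplied by $\varepsilon(j,J)$.*

Putting $u=r+b$ gives the indexing of [M, Theorem 1.1]. The signs are those of [M, Proposition 4.10]. There $j$ is moved from the last position instead of the first, which accounts for the factors $(-1)^{p+1}$ and $(-1)^p$ in that statement.

### Previous proofs

The theorem is a tropical analogue of Steenbrink's spectral sequence [St]. Itenberg, Katzarkov, Mikhalkin and Zharkov [IKMZ] proved it for smooth realizable $X$. Amini and Piquerez [AP1] removed realizability. Both proofs depend on exact sequences that require tropical Poincaré duality.

Mikami [M] gave a simpler construction that needs no smoothness. To my knowledge it is the only earlier proof in this generality. It follows Steenbrink and has three parts.

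1. The cohomology of $X$ is identified with that of relative logarithmic forms on $X_\infty$. This passes through the total space of the degeneration and uses a vanishing of higher direct images, an induction on the degree, and a retraction [M, Lemma 4.7, Proposition 4.8].
2. Iterated residues define a weight filtration. From it one builds Steenbrink's resolution and a second filtration on that resolution [M, §4.1, Theorem 4.9].
3. The differential $d_1$ then appears as a connecting homomorphism. It is computed with an auxiliary Zariski topology and with flabby and injective resolutions [M, Corollary 4.2, Proposition 4.10].

### What is new

The contribution of this paper is a proof that avoids all three parts. We resolve the sheaf of tropical forms by forms with polynomial coefficients. In this resolution, pullback is restriction and the Gysin map is multiplication by a linear function $z_j$. These functions satisfy $\sum_j z_j=0$. Consequently the formula for $d_1$ already defines a differential on complexes of sheaves, before any cohomology is taken.

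We therefore obtain an ordinary double complex with the required $E_1$ and $d_1$, and its abutment is found by a short computation on stalks. The proof uses no logarithmic forms, no weight filtration and no cohomology of the total space.

Besides the definitions, we use elementary sheaf cohomology and the following standard fact [W, §4.5].

**(K)** For a vector space $E$, the Koszul complex $E[x_1,\dots,x_k]\otimes\bigwedge(\xi_1,\dots,\xi_k)$ with differential $\sum x_i\,\partial/\partial\xi_i$ has homology $E$, in polynomial and exterior degree $0$.

Several ingredients have earlier sources. The resolution in §3 is a local form of Cartan's model of equivariant cohomology, and of the Koszul complex of a Stanley–Reisner ring, which computes the cohomology of a smooth toric variety [BP, Fr]; see also [Bi]. Piecewise polynomials on special fibres of toric degenerations are studied in [Bo]. The homeomorphism in §2 is the classical decomposition into dual blocks, used tropically in [MZ]. The shape of the double complex is that of Steenbrink's $E_1$-page.

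## 2. The variety is homeomorphic to its reduction

### Cells

Let $R$ be the set of rays of the recession cones of $\Pi$, and put $V=I\sqcup R$. For $v\in V$, let $e_v\in N$ be the corresponding vertex or primitive ray generator. We identify a cell of $\Pi$ with its set $S\subset V$ of vertices and rays. Its faces are the subsets of $S$ that meet $I$.

For any subset $A$ of a cell, put
$$L_A=\Big\{\sum_{v\in A}c_ve_v\ :\ c_v\in\mathbb Q,\ \sum_{i\in A\cap I}c_i=0\Big\}\subset N_{\mathbb Q}.$$
For a cell $S$, this is the tangent space of $S$. The coefficients $c_v$ of a vector in $L_A$ are unique. They define linear functions $z_v$ on $L_A$, where $z_v=0$ for $v\notin A$. These functions are compatible with shrinking $A$, and
$$\sum_{i\in I}z_i=0. \tag{1}$$
For any $i_0\in A\cap I$, the functions $z_v$ with $v\in A\setminus i_0$ are coordinates on $L_A$.

### The reduction

The vectors $(e_i,1)$ for $i\in S\cap I$ and $(e_\rho,0)$ for $\rho\in S\cap R$ generate the cone over the cell $S$. These cones and their faces form a unimodular fan in $N_{\mathbb R}\times\mathbb R$. The closure of this fan in its own tropical toric variety is the union of the cubes $[0,\infty]^S$. By definition [M, §4.2], $X_\infty$ is the part of this closure at infinite height.

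Explicitly, for $y\in[0,\infty]^V$ put
$$S(y)=\{v:y_v>0\},\qquad T(y)=\{v:y_v=\infty\}.$$
Then
$$X_\infty=\{y:\ S(y)\text{ is a cell and }T(y)\cap I\ne\emptyset\},\qquad X_J=\{y\in X_\infty:\ J\subset T(y)\}.$$
When $y$ is understood, we write $S$ and $T$.

**Lemma 1.** *Put $\lambda_i=y_i/(1+y_i)\in[0,1]$. The formula*
$$h(y)=\frac{\sum_{i\in I}\lambda_ie_i}{\sum_{i\in I}\lambda_i}+\sum_{\rho\in R}y_\rho e_\rho$$
*defines a homeomorphism $h:X_\infty\to X$. It maps $\{y:S(y)\subset S'\}$ onto the closure of the cell $S'$.*

If some $y_\rho$ are infinite, the formula means the class of the remaining terms in the stratum $N_{\mathbb R}/\langle e_\rho:\rho\in T\cap R\rangle$ of $\operatorname{Trop}(T_\Sigma)$.

*Proof.* The map is continuous on each cube, as one sees in the chart of the corresponding recession cone.

A point of $|\Pi|$ has a unique expression $\sum x_ve_v$ in which $x\ge0$ is supported on a cell and $\sum_{i\in I}x_i=1$. Rescaling $(x_i)_{i\in I}$ so that its maximum is $1$ gives $(\lambda_i)$. Thus $h$ maps the points with all $y_\rho$ finite bijectively onto $|\Pi|$, cell by cell. These points are dense in each compact set $\{S(y)\subset S'\}$. This proves the last assertion and surjectivity.

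Suppose $h(y)=h(y')$. Then $y$ and $y'$ have the same set $Z\subset R$ of infinite ray coordinates, and the sums of the remaining terms differ by an element of $\langle e_\rho:\rho\in Z\rangle$. Replacing the coordinates in $Z$ of $y$ and of $y'$ by suitable positive numbers therefore gives two points with the same image in $|\Pi|$. Hence $y$ and $y'$ also agree outside $Z$. So $h$ is a continuous bijection of compact Hausdorff spaces. ∎

From now on we identify $X$ with $X_\infty$ as a topological space. It is a cubical complex whose open cubes are the level sets of $(S,T)$. Moving from a point to a nearby point can only enlarge $S$ and shrink $T$. Our sheaves are constant on open cubes, so they are specified by their stalks and by compatible maps to nearby stalks.

## 3. The first Koszul complex

Recall the definition of tropical cohomology. Let $W$ be a polyhedral subspace of a tropical toric variety, and let $x\in W$. The stalk of $\mathcal F^n_W$ at $x$ is the dual of $\sum_P\bigwedge^n\operatorname{Tan}_{\mathbb Q}P$. The sum is over the cells $P$ through $x$ in the toric stratum of $x$. The maps to nearby stalks are dual to the maps induced by projection between strata. One puts $H^{n,s}(W)=H^s(W,\mathcal F^n_W)$.

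For a cell $S$ of $\Pi$, define
$$\Phi^n(S)=\Big(\sum_{S'\supset S}\textstyle\bigwedge^nL_{S'}\Big)^*,$$
where the sum is taken in $\bigwedge^nN_{\mathbb Q}$. A vector $w\in L_S$ acts by the contraction $\iota_w:\Phi^n(S)\to\Phi^{n-1}(S)$, dual to $-\wedge w$. For a subspace $L\subset L_S$, let $\Phi^n(S)^L$ be the space of forms killed by $\iota_w$ for all $w\in L$.

Let $K^{n,s}(S,L)$ be the space of polynomial maps $f:L\to\Phi^{n-s}(S)$ that are homogeneous of degree $s$. Define
$$d:K^{n,s}(S,L)\to K^{n,s+1}(S,L),\qquad (df)(w)=\iota_wf(w).$$
Then $d^2=0$, and $d$ commutes with multiplication by polynomials.

**Lemma 2.** *The space $\Phi^n(S)^L$ is the dual of $\sum_{S'\supset S}\bigwedge^n(L_{S'}/L)\subset\bigwedge^n(N_{\mathbb Q}/L)$, and $K^{n,\bullet}(S,L)$ is a resolution of it.*

*Proof.* Choose a splitting $N_{\mathbb Q}=L\oplus N'$. For every $S'\supset S$ we have $L_{S'}=L\oplus(L_{S'}\cap N')$. Hence
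$$\Phi^\bullet(S)=E\otimes\textstyle\bigwedge^\bullet L^*,\qquad E=\Big(\sum_{S'\supset S}\bigwedge^\bullet(L_{S'}\cap N')\Big)^*, \tag{2}$$
and contraction with a vector of $L$ acts on the second factor only. Thus $\Phi^\bullet(S)^L=E$, which is the first assertion. The second is (K). ∎

We apply this at a point $y$ in two ways.

- As a point of $X_J$, it lies in the stratum with rational tangent space $N_{\mathbb Q}/L_T$. Indeed, since $T$ meets $I$, this is the quotient of $N_{\mathbb Q}\times\mathbb Q$ by the span of the cone over $T$. The cells through $y$ in this stratum have tangent spaces $L_{S'}/L_T$ for $S'\supset S$.
- As a point of $X$, it lies in the stratum with rational tangent space $N_{\mathbb Q}/L_{T\cap R}$. By Lemma 1, the cells through it in this stratum have tangent spaces $L_{S'}/L_{T\cap R}$ for $S'\supset S$.

Therefore
$$(\mathcal F^n_{X_J})_y=\Phi^n(S)^{L_T},\qquad (\mathcal F^n_X)_y=\Phi^n(S)^{L_{T\cap R}}.$$
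In both cases the maps to nearby stalks are restriction of forms.

Define two complexes of sheaves on $X$ by
$$\mathcal K_y=K(S,L_T),\qquad \overline{\mathcal K}_y=K(S,L_{T\cap R}).$$
The maps to nearby stalks are restriction of forms and of polynomials. Let $\mathcal K_J$ be the restriction of $\mathcal K$ to the closed set $X_J$, extended by zero. By Lemma 2,
$$\mathcal K_J^{n,\bullet}\ \text{ resolves }\ \mathcal F^n_{X_J},\qquad \overline{\mathcal K}^{\,n,\bullet}\ \text{ resolves }\ \mathcal F^n_X. \tag{3}$$
The subspace $L_{T\cap R}\subset L_T$ is cut out by the functions $z_i$ with $i\in I$, so
$$\overline{\mathcal K}=\mathcal K\Big/\sum_{i\in I}z_i\mathcal K. \tag{4}$$

For nonempty $J\subset I$ and $j\in I\setminus J$, there are two chain maps:
$$\text{restriction}:\ \mathcal K_J^{n,\bullet}\to\mathcal K_{J\cup j}^{n,\bullet},\qquad\qquad z_j:\ \mathcal K_{J\cup j}^{n,\bullet}\to\mathcal K_J^{n+1,\bullet+1}.$$
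The second is multiplication by $z_j$. It is well defined because $z_j$ is zero on stalks outside $X_j$.

The first map extends the restriction $\mathcal F^n_{X_J}\to\mathcal F^n_{X_{J\cup j}}$, so it induces the pullback on cohomology. We check in §5 that the second induces the Gysin map.

## 4. The double complex

Fix $r$. Take anticommuting variables $\xi_i$ for $i\in I$, and let $\xi_J$ be their product over $J$ in increasing order. For $a,b\ge0$ put
$$\mathcal D_{a,b}^m=\bigoplus_{|J|=a+b+1}\mathcal K_J^{r-a,\,m-a}\,\xi_J .$$
The differential $d$ acts on the coefficients and raises $m$ by one. The two chain maps of §3 define operators that preserve $m$ and commute with $d$:
$$P=\sum_{j\in I}\xi_j\wedge\ :\ \mathcal D_{a,b}\to\mathcal D_{a,b+1},\qquad\quad G=\sum_{j\in I}z_j\frac{\partial}{\partial\xi_j}\ :\ \mathcal D_{a,b}\to\mathcal D_{a-1,b}.$$
We set $G=0$ when $a=0$. On the stalk at $y$, omitting the grading of $\mathcal K$, we have
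$$(\mathcal D_{a,b})_y=\mathcal K_y\otimes\textstyle\bigwedge^{a+b+1}(\xi_i:i\in T\cap I),$$
and $P$ is left multiplication by $\theta=\sum_{i\in T\cap I}\xi_i$.

Clearly $P^2=G^2=0$. For $a\ge1$ we have $PG+GP=\sum_jz_j=0$ by (1). For $a=0$ both $PG$ and $GP$ vanish. Hence
$$\mathcal D^{p,m}=\bigoplus_{b-a=p}\mathcal D^m_{a,b}$$
is a bounded double complex of sheaves, with horizontal differential $P+G$ and vertical differential $d$. Its total differential is $P+G+(-1)^pd$.

**Proposition 3.** *The total complex of $\mathcal D$ is quasi-isomorphic to $\mathcal F^r_X$.*

*Proof.* Let $\mathcal Z_a$ be the kernel of $P$ on $\mathcal D_{a,0}$. Since $G$ anticommutes with $P$ and $d$ commutes with $P$, the sum $\mathcal Z=\bigoplus_a\mathcal Z_a$ is a double subcomplex of $\mathcal D$. Its horizontal differential is $G$.

Work at a point $y$. Choose $i_0\in T\cap I$ and put $B=(T\cap I)\setminus i_0$. Use $\theta$ and the $\xi_i$ with $i\in B$ as generators of the exterior algebra. Multiplication by the generator $\theta$ is exact. So for each $a$ the sequence
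$$0\to\mathcal Z_a\to\mathcal D_{a,0}\xrightarrow{P}\mathcal D_{a,1}\xrightarrow{P}\cdots$$
is exact, and
$$(\mathcal Z_a)_y=\mathcal K_y\otimes\theta\wedge\textstyle\bigwedge^a(\xi_i:i\in B).$$
Filtering by $a$, we see that $\mathcal Z\to\mathcal D$ is a quasi-isomorphism on every row, that is, for every fixed $m$. We also see that $f\mapsto f\theta$ is an isomorphism of complexes of sheaves $\mathcal K^{r,\bullet}\cong\mathcal Z_0$.

By (1),
$$G(\theta\wedge\eta)=-\theta\wedge\sum_{i\in B}z_i\frac{\partial\eta}{\partial\xi_i}\qquad\text{for }\eta\in\mathcal K_y\otimes\textstyle\bigwedge(\xi_i:i\in B).$$
So the rows of $\mathcal Z_y$ are, up to sign, graded pieces of the Koszul complex of the variables $z_i$, $i\in B$, acting on
$$\mathcal K_y=\Phi^\bullet(S)[z_v:v\in T\setminus i_0].$$
By (K) and (4), the rows are exact except at $a=0$, where the cokernel is $\overline{\mathcal K}^{\,r,\bullet}_y$.

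We therefore have maps of bounded double complexes of sheaves
$$\mathcal D\ \longleftarrow\ \mathcal Z\ \longrightarrow\ \overline{\mathcal K}^{\,r,\bullet},$$
with the last one placed in column $p=0$. Both maps are quasi-isomorphisms on rows, hence on total complexes. By (3), $\overline{\mathcal K}^{\,r,\bullet}$ resolves $\mathcal F^r_X$. ∎

**Proof of the Theorem.** Filtering $\mathcal D$ by columns gives the hypercohomology spectral sequence
$$\mathbb H^m(X,\mathcal D^{p,\bullet})\ \Longrightarrow\ \mathbb H^{p+m}(X,\operatorname{Tot}\mathcal D),$$
whose first differential is induced by $P+G$. By (3), the left side is
$$\bigoplus_{b-a=p}\ \bigoplus_{|J|=a+b+1}H^{r-a,\,m-a}(X_J).$$
By Proposition 3, the right side is $H^{r,p+m}(X)$. Putting $q=m+r$ gives the stated terms.

The signs come from
$$\xi_j\wedge\xi_J=\varepsilon(j,J\cup j)\,\xi_{J\cup j},\qquad \partial\xi_J/\partial\xi_j=\varepsilon(j,J)\,\xi_{J\setminus j}.$$
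Thus $P$ induces the signed pullbacks, and by Lemma 4 below, $G$ induces the signed Gysin maps. ∎

## 5. Multiplication by $z_j$ is the Gysin map

Fix a nonempty $J\subset I$ and $j\in I\setminus J$. We may assume that $J\cup j$ is a cell, since otherwise $X_{J\cup j}$ is empty.

We first recall the definition of the Gysin map used in [M, §3.2], which follows Amini and Piquerez [AP1, AP2]. For a cell $A\supset J$, the open stratum $O_A=\{y:T(y)=A\}$ of $X_J$ is a fan. Put
$$F^n(A)=H^0(O_A,\mathcal F^n_{X_J})=\Phi^n(A)^{L_A}.$$
Filter $X_J$ by the closed sets $\{|T\setminus J|\ge c\}$. For any bounded complex of sheaves, this gives a natural spectral sequence from cohomology with supports in the strata $O_A$ to cohomology on $X_J$. For $\mathcal F^n_{X_J}$, the Künneth formula identifies its first page with a single row, the *cubical complex*
$$C_J^{n,c}=\bigoplus_{A\supset J,\ |A\setminus J|=c}F^{n-c}(A).$$
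For $c=0$ the identification is the tautological one. The components $F^k(A)\to F^{k-1}(A\cup v)$ of the differential are contraction with the primitive vector of the new ray. The summands with $j\in A$ form a subcomplex
$$C_{J\cup j}^{n,\bullet}\subset C_J^{n+1,\bullet+1}.$$
The *Gysin map* $H^{n,s}(X_{J\cup j})\to H^{n+1,s+1}(X_J)$ is defined as the map induced by this inclusion.

Conventions for shifts and connecting maps can introduce a sign depending only on $(n,s)$. Such a sign does not affect the Theorem. Indeed, within a row $q$, pullbacks preserve $a$ and Gysin maps lower it by one. The sign is therefore absorbed by rescaling the summands of $E_1$ by signs depending on $(a,q)$. We ignore such signs below.

**Lemma 4.** *The chain map $z_j:\mathcal K^{n,\bullet}_{J\cup j}\to\mathcal K_J^{n+1,\bullet+1}$ induces the Gysin map.*

*Proof.* Choose $i\in J$. The vector $w_j=e_j-e_i$ represents the primitive vector of the ray defining $X_{J\cup j}\subset X_J$. At a point of $X_{J\cup j}$, every $w\in L_T$ is congruent to $z_j(w)w_j$ modulo $L_{T\setminus j}$. Hence
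$$d\alpha=z_j\,\iota_{w_j}\alpha\qquad\text{for }\alpha\in\Phi^{n+1}(S)^{L_{T\setminus j}}. \tag{5}$$
At the other points of $X_J$, both sides are zero.

By naturality, multiplication by $z_j$ induces a chain map $g:C_{J\cup j}^{n,\bullet}\to C_J^{n+1,\bullet+1}$ that computes its effect on cohomology and preserves the summand of each stratum. We must show that $g$ is the identity on each summand.

Each contraction $F^k(A)\to F^{k-1}(A\cup v)$ is surjective. To see this, extend an element of the target to a form on $N_{\mathbb Q}/L_{A\cup v}$, and wedge it with a linear form on $N_{\mathbb Q}/L_A$ that equals $1$ on the new primitive vector. Since $g$ commutes with these contractions, it suffices to treat the first summand, $A=J\cup j$.

Given $\beta\in F^n(J\cup j)$, choose $\alpha\in F^{n+1}(J)$ with contraction $\beta$. Regard $\alpha$ as a section of $\mathcal K_J^{n+1,0}$ over the open subset $O_J\cup O_{J\cup j}$ of $X_J$. By (5), $d\alpha=z_j\beta$ there. The differential of the cubical complex is the connecting homomorphism for supports. So its $(J\cup j)$-component sends $\alpha$ to the class of $d\alpha$, which is $g(\beta)$. But this component is the contraction, which sends $\alpha$ to $\beta$. Hence $g(\beta)=\beta$. ∎

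This completes the proof of the Theorem.

## 6. Remarks

These remarks are not used in the proof.

**The other usual definition of the Gysin map.** Let $\mathcal G$ be the sheaf on $X_J$ with stalks $\Phi^{n+1}(S)^{L_{T\setminus j}}$. By (2), the sequence
$$0\to\mathcal F^{n+1}_{X_J}\to\mathcal G\xrightarrow{\ \iota_{w_j}\ }\mathcal F^n_{X_{J\cup j}}\to0$$
is exact. This is the residue sequence, and one can define the Gysin map as its connecting homomorphism. With that definition Lemma 4 follows at once from (5). That identity says that the inclusion of $\mathcal G$ and multiplication by $z_j$ form a map of resolutions of $\mathcal F^{n+1}_{X_J}$, from $[\mathcal G\to\mathcal F^n_{X_{J\cup j}}]$ to $\mathcal K_J^{n+1,\bullet}$.

**Other coefficients.** With this second definition, the Theorem holds over any commutative ring $k$, in particular over $\mathbb Z$. Define $L_A$ using integer coefficients, put $\Phi^n(S)=\operatorname{Hom}_{\mathbb Z}(\sum_{S'\supset S}\bigwedge^nL_{S'},k)$, and put $K^{n,s}(S,L)=\Phi^{n-s}(S)\otimes\operatorname{Sym}^sL^*$. By unimodularity each $L_A$ is a direct summand of $N$, so (2) still holds. Fact (K) holds for any abelian group $E$. The rest of the argument is unchanged.

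**It is the same spectral sequence as in [M].** In the notation of [M, §4.3], Mikami filters the complex with terms $A^{r,b}=\mathcal F^{r+b+1}_{\mathscr X}(\log X_\infty)/W_b$ and differential $-\wedge t$, where $t$ is the height function. Let $\iota_j$ be contraction with $(e_j,1)$, and consider
$$A^{r,b}\ni\omega\ \longmapsto\sum_{\substack{J=\{j_1<\dots<j_k\}\subset T\cap I\\ k>b}}(\iota_{j_k}\cdots\iota_{j_1}\omega)|_{N}\ \xi_J\ \in\ (\operatorname{Tot}\mathcal D)^b .$$
The image is killed by $G+(-1)^pd$, because the $\iota_j$ anticommute. The identity $\iota_j(\omega\wedge t)=\omega-(\iota_j\omega)\wedge t$ shows that $-\wedge t$ corresponds to $P$. So this is a chain map.

It sends the step $W(M)_{-p}$ of the monodromy-weight filtration into the columns of index at least $p$. On graded pieces it is Mikami's residue isomorphism followed by the resolutions (3). The two spectral sequences are therefore isomorphic from $E_1$ on.
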